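\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\X}{\mathsf X}
\newcommand{\CD}{\mathcal D}
\newcommand{\CR}{\mathcal R}
\newcommand{\CL}{\mathcal L}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CT}{\mathcal T}
\newcommand{\CP}{\mathcal P}
\newcommand{\GM}{\mathfrak M}
\newcommand{\BS}{\mathbf S}
\newcommand{\Pp}{P^\perp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
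\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[The area law for the regularized Dirac vacuum]
{The area law for the regularized Dirac vacuum:\\
sharp hypotheses and an explicit coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the R\'enyi entanglement entropy of index $\vk$ for the free Dirac vacuum with an
ultraviolet cutoff. For $2/3\le\vk<2$, and so for the von Neumann entropy, an area law holds
if and only if the region has finite perimeter and the cutoff satisfies a Sobolev condition of
order $1/2$. For $\vk<2/3$ the criterion on the cutoff remains valid on Lipschitz regions, but
finite perimeter is not enough. We evaluate the area coefficient as a scalar double integral.
It is positive for all cutoffs exactly when $\vk\le2$, and for the exponential cutoff it is
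positive for every $\vk$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The entanglement entropy of a spatial region quantifies its correlations with the rest of space.
In many states it grows like the area of the boundary. Finster, Lottner and Sobolev~\cite{FLS}
proved such an area law for the regularized vacuum of the free Dirac field. Their theorem concerns
smooth cutoffs and regions with $C^1$ boundary. Its coefficient is an integral of traces of
functions of block Wiener--Hopf operators, and they show that it is positive for R\'enyi indices
below two. Here we compute this coefficient, find the cutoffs and regions for which the law holds,
and examine the sign for the remaining indices.

Let us fix the setting. Write $\mathsf D_m=-i\gamma^0\vec\gamma\cdot\nabla+m\gamma^0$ for the
Dirac Hamiltonian of mass $m\ge0$ on $L^2(\R^3;\C^4)$. A \emph{cutoff function} is a measurable
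function $\phi:(0,\infty)\to[0,1]$ which tends to zero at infinity and does not vanish almost
everywhere. \emph{Functions on $(0,\infty)$ are always extended by zero to $\R$.} The one-particle
density operator of the vacuum, regularized on the length scale $\eps>0$, is
\[
\Pi^{(\eps)}=\phi(-\eps\,\mathsf D_m).
\]
The restriction $0\le\phi\le1$ ensures that this operator defines a fermionic state. For
$\la\in[0,1]$ and $\vk>0$ let
\[
\eta_\vk(\la)=\frac{\log\big(\la^\vk+(1-\la)^\vk\big)}{1-\vk}\quad(\vk\ne1),\qquad
\eta_1(\la)=-\la\log\la-(1-\la)\log(1-\la),
\]
and put $\eta_\vk=0$ outside $[0,1]$. As in~\cite{FLS}, the \emph{R\'enyi entanglement entropy} of
a set $\La\subset\R^3$ of finite measure is
\begin{equation}\label{eq:S}
S_\vk(\Pi^{(\eps)},\La)=\tr\big(\eta_\vk(\chi_\La\Pi^{(\eps)}\chi_\La)
-\chi_\La\,\eta_\vk(\Pi^{(\eps)})\,\chi_\La\big).
\end{equation}
If $\vk<2$ and the operator in~\eqref{eq:S} is not trace class, we set $S_\vk=+\infty$.
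Lemma~\ref{lem:shift} shows that this is the natural value.

We measure regions by the De Giorgi perimeter $\Per(\La)\in[0,\infty]$, which is the surface area
if $\La$ is a Lipschitz region. We measure cutoffs by the norm
\[
\|g\|_\X^2=\int_0^\infty g(t)^2\,t\,dt
+\int_0^\infty\!\!\int_0^\infty\frac{|g(t)-g(u)|^2}{(t-u)^2}\,\min(t,u)^2\,dt\,du ,
\]
a radial version of the norm of $\dot H^{1/2}(\R^3)$.

\begin{defn}
Let $\nu=\min(\vk/2,1)$. A cutoff function $\phi$ is \emph{$\vk$-admissible} if
\[
N_\vk(\phi):=\|\phi^\nu\|_\X^2+\|1-(1-\phi)^\nu\|_\X^2<\infty .
\]
\end{defn}

The coefficient is built from Widom's function~\cite{W82}
\[
U(x,y;f)=\int_0^1\frac{f\big((1-\theta)x+\theta y\big)-(1-\theta)f(x)-\theta f(y)}
{\theta(1-\theta)}\,d\theta
\]
and from a kernel depending on a parameter $\mu\ge0$. With $k_t=\sqrt{t^2-\mu^2}$, let
\[
w_\mu(t,u)=\frac1{16\pi^3}\,\bigg|\frac{2k_tk_u}{(t-u)^2}-\log\frac{k_t+k_u}{|k_t-k_u|}\bigg|
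\qquad\text{if }|t|,|u|>\mu,
\]
and $w_\mu(t,u)=0$ otherwise. We define
\begin{equation}\label{eq:M}
\GM_\vk^{(\eps)}=\iint_{\R^2}w_{\eps m}(t,u)\,U\big(\phi(t),\phi(u);\eta_\vk\big)\,dt\,du,
\qquad \GM_\vk=\GM_\vk^{(0)} .
\end{equation}
Our main result is as follows. In case (i) nothing further is assumed about $\phi$ or $\La$.

\begin{thm}\label{thm:main}
Let $\phi$ be a cutoff function and let $\La\subset\R^3$ be measurable with $0<|\La|<\infty$.
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $2/3\le\vk<2$;
\item[(ii)] $0<\vk<2/3$ and
\begin{equation}\label{eq:mink}
\sup_{0<r\le1}r^{-1}\big|\{x:\dist(x,\partial\La)<r\}\big|<\infty;
\end{equation}
\item[(iii)] $\vk\ge2$, the cutoff $\phi$ is $\vk$-admissible, and $\Per(\La)<\infty$.
\end{enumerate}
Then, as $L/\eps\to\infty$ and $\eps\searrow0$,
\begin{equation}\label{eq:law}
\lim\,L^{-2}\eps^2\,S_\vk(\Pi^{(\eps)},L\La)=\GM_\vk\,\Per(\La).
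\end{equation}
For $0<\vk<2$ this is an identity in $(0,\infty]$, and $\GM_\vk$ is finite if and only if $\phi$
is $\vk$-admissible.

If moreover $\phi$ is $\vk$-admissible and $\Per(\La)<\infty$, then for each fixed $\eps>0$
\begin{equation}\label{eq:laweps}
\lim_{L\to\infty}L^{-2}\eps^2\,S_\vk(\Pi^{(\eps)},L\La)=\GM_\vk^{(\eps)}\,\Per(\La),
\end{equation}
all these coefficients are finite, and $\GM_\vk^{(\eps)}\to\GM_\vk$ as $\eps\searrow0$.
\end{thm}

Every bounded Lipschitz region satisfies~\eqref{eq:mink}. The next theorem shows that the
threshold $2/3$ is exact, and describes the sign of the coefficient.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(a)] There is a bounded open set $\La$ of finite perimeter such that
$\limsup_{\eps\searrow0}\eps^2S_\vk(\Pi^{(\eps)},\La)=\infty$ for every $\vk<2/3$ and every
continuous cutoff function.
\item[(b)] If $0<\vk\le2$, then $\GM_\vk>0$ for every cutoff function, and $\GM_\vk^{(\eps)}>0$
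unless $\Pi^{(\eps)}=0$. For each $\vk>2$ there is a smooth non-increasing cutoff function of
bounded support, equal to $1$ near the origin, for which $\GM_\vk<0$.
\item[(c)] If $\phi(t)=e^{-t}$, then $0<\GM_\vk<\infty$ for all $\vk>0$.
\end{enumerate}
\end{thm}

We compare our class of cutoffs with that of~\cite[Theorem 1.1]{FLS}, where $\phi$ is smooth and
$|\phi^{(k)}(t)|\le C_k(1+t)^{-\rho}$ for all $k$. The argument given there uses
$\rho\min(\vk,1)>3$, and such cutoffs are admissible. Indeed, $\phi^\nu$ and $(1-\phi)^\nu$ lie in
$W^{1,q}\subset H^{1/2}$ on each interval $[n,n+2]$, for some $q>1$, and the norm of $\phi^\nu$
there is $O(n^{-\rho\nu})$; see~\cite{GG}. The statement in~\cite{FLS} asks only for $\rho>3$,
which does not suffice for small $\vk$. The cutoff $(1+t)^{-\rho}$ is admissible exactly when
$\rho\min(\vk,2)>2$, so for $\rho=4$ and $\vk\le1/2$ the limit~\eqref{eq:law} is infinite.
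An admissible cutoff need not be continuous, but it cannot have a jump.

There are other related results. Bollmann and M\"uller~\cite{BM} prove logarithmically enhanced
laws for Dirac fermions with a Fermi surface. Bollmann~\cite{B} obtains lower order terms for
$m=0$, for cubes and for analytic test functions. He also points out that no explicit integral
representation of the area coefficient was known, owing to the matrix character of the symbol.
Formula~\eqref{eq:M} provides one. For scalar symbols which are indicator functions, conditions
like~\eqref{eq:mink} occur in~\cite{KL}, and sets of finite perimeter in~\cite{HIM}. A change of
sign at $\vk=2$ was found for the non-relativistic gas at high temperature in~\cite{LSS}.
We leave two questions open. For $\vk\ge2$ we prove only that our hypotheses are sufficient, and
for $\vk<2/3$ we do not characterize the sets for which~\eqref{eq:law} holds.

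Mathematically, \cite{FLS} extends Widom's theorem for smooth matrix symbols~\cite{W80}. We use
instead that $\Pi^{(\eps)}$ is a \emph{scalar} function of a first order operator whose square is
scalar. This has two consequences. First, the half-space problem has a commutative Wiener--Hopf
factorization of the kind introduced by Khrapkov~\cite{Kh}. It leads to a strong Szeg\H o theorem
under an $H^{1/2}$ condition, as in Ibragimov's theorem~\cite{I}, and to~\eqref{eq:M}. Second,
finite propagation speed, exploited in the manner of~\cite{CGT}, reduces the upper bounds to a
weighted approximation problem on the line. We carry out these bounds for the Gaussian mutual
information of Gelfand and Yaglom~\cite{GY}. To reach sets of finite perimeter we adapt a
decomposition of Naor and Young~\cite{NY}.

Section~\ref{sec:prelim} contains the facts we need about the Dirac Hamiltonian and the entropy.
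Section~\ref{sec:results} states three technical theorems. After the norm bounds of
Section~\ref{sec:norms}, they are proved in Sections~\ref{sec:info}, \ref{sec:szego}
and~\ref{sec:lower}. Section~\ref{sec:sign} treats the sign of the coefficient, and
Section~\ref{sec:final} completes the proofs of the main theorems.

\medskip\noindent
\textbf{Units and notation.} We take $\hbar=c=1$ and measure lengths in a fixed unit. The trace
class and the Hilbert--Schmidt class are $\BS_1$ and $\BS_2$, with norms $\|\cdot\|_1$ and
$\|\cdot\|_2$. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm. If $P$ is an orthogonal
projection, then $\Pp=1-P$, and $B_P$ is the compression of $B$ to the range of $P$. We write
$\lesssim$ and $\asymp$ for bounds up to constants. These may depend on $\vk$, $\phi$ and fixed
exponents, but never on the mass. For sets of finite perimeter we refer to~\cite{Ma}.

\section{Physical preliminaries}\label{sec:prelim}

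\subsection{Functions of the Dirac Hamiltonian}
Put
\[
\al=L/\eps,\qquad\mu=\eps m,\qquad H=H_\mu=-\mathsf D_\mu .
\]
A dilation shows that $S_\vk(\Pi^{(\eps)},L\La)=S_\vk(\phi(H),\al\La)$. The symbol $H(\xi)$ is
Hermitian and traceless, and $H(\xi)H(\xi')+H(\xi')H(\xi)=2(\xi\cdot\xi'+\mu^2)$. Its eigenvalues
are $t=\pm\sqrt{|\xi|^2+\mu^2}$, with eigenprojections $\CP_t(\xi)=\frac12(1+H(\xi)/t)$ of rank
two. Hence, for bounded measurable $h$ and $|F|<\infty$,
\begin{equation}\label{eq:dos}
\|h(H)\chi_F\|_2^2=\frac{|F|}{\pi^2}\int_{|t|>\mu}|h(t)|^2\,|t|k_t\,dt\le|F|\int_\R|h(t)|^2t^2\,dt .
\end{equation}
For $h\in C_c^\infty(\R)$ the convolution kernel of $h(H_\mu)$ is a Schwartz function which depends
continuously on $\mu\ge0$. By~\eqref{eq:dos} and density, the kernel is $L^2$-continuous in $\mu$
for every bounded $h$ of compact support. It follows that $\mu\mapsto h(H_\mu)$ is strongly
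continuous for every bounded $h$.

Fix a Schwartz function $\vartheta$ with $\int\vartheta=1$ and $\supp\hat\vartheta\subset[-1,1]$,
and let $\vartheta_r(t)=r\vartheta(rt)$. The group $e^{i\tau H}$ propagates with speed
one~\cite{Th}. Therefore, for bounded $h$,
\begin{equation}\label{eq:speed}
(\vartheta_r*h)(H)\ \text{ enlarges supports by a distance of at most }r .
\end{equation}
For $h$ of compact support this follows by Fourier inversion, and in general by a strong limit.

For a function $g$ on $\R$ set
\[
[g]_\mu^2=\iint_{\R^2}w_\mu(t,u)\,|g(t)-g(u)|^2\,dt\,du .
\]

\begin{lem}\label{lem:kernel}
We have $w_\mu(t,u)>0$ for $|t|,|u|>\mu$, and $w_\mu\nearrow w_0$ as $\mu\searrow0$. If $g$
vanishes on $(-\infty,0]$, then $[g]_0\asymp\|g\|_\X$. If $g$ is bounded with compact support and
$k$ is the convolution kernel of $g(H_\mu)$, then $|k|$ is radial and
\begin{equation}\label{eq:moment}
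\tfrac14\int|z|\,|k(z)|^2\,dz=[g]_\mu^2 .
\end{equation}
\end{lem}

\begin{proof}
Rotations are implemented by unitary spin matrices, so $|k|$ is radial. Let $G(\xi)=g(H(\xi))$.
Since $\int|e^{iz\cdot\zeta}-1|^2|\zeta|^{-4}d\zeta=2\pi^2|z|$, Plancherel's theorem shows that
the left side of~\eqref{eq:moment} is
$(64\pi^5)^{-1}\iint|G(\xi)-G(\xi')|^2q^{-2}\,d\xi\,d\xi'$, where $q=|\xi-\xi'|^2$. Summing over
the eigenvalues $t$ of $H(\xi)$ and $u$ of $H(\xi')$, we have
\begin{equation}\label{eq:GG}
|G(\xi)-G(\xi')|^2=\sum_{t,u}|g(t)-g(u)|^2\tr\CP_t(\xi)\CP_u(\xi'),\qquad
\tr\CP_t(\xi)\CP_u(\xi')=\frac{(t+u)^2-q}{2tu}\ge0 .
\end{equation}
In the variables $t,u,q$ the measure $d\xi\,d\xi'$ becomes $4\pi^2|tu|\,dt\,du\,dq$. This
gives~\eqref{eq:moment}, because
\[
w_\mu(t,u)=\frac1{32\pi^3}\int_{(k_t-k_u)^2}^{(k_t+k_u)^2}\frac{|(t+u)^2-q|}{q^2}\,dq .
\]
As $\mu$ decreases, $k_t+k_u$ grows while $k_t^2-k_u^2$ stays fixed, so the interval of integration
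grows. At $\mu=0$ we obtain
\begin{equation}\label{eq:w0}
w_0(t,u)=\frac{y-1-\log y}{32\pi^3},\qquad y=\Big(\frac{t+u}{t-u}\Big)^2 .
\end{equation}
For $t,u>0$ this is comparable to $(y-1)^2/y\asymp\min(t,u)^2(t-u)^{-2}$. For $t>0$ one has
$\int_{-\infty}^0w_0(t,u)\,du=t/(4\pi^3)$. Thus $[g]_0\asymp\|g\|_\X$.
\end{proof}

\subsection{The entropy as an integral of a positive density}
With $y=\frac12\log\frac\la{1-\la}$, differentiation gives
\begin{equation}\label{eq:eta2}
-\eta_\vk''(\la)=\frac{\vk\,[\la(1-\la)]^{\vk-2}}{(\la^\vk+(1-\la)^\vk)^2}
\bigg(1-\frac{\sinh^2((\vk-1)y)}{(\vk-1)\cosh^2y}\bigg),
\end{equation}
where the last factor is $1$ if $\vk=1$. Since $|\sinh py|\le|p\sinh y|$ for $|p|\le1$, it follows
that
\begin{equation}\label{eq:etacomp}
-\eta_\vk''(\la)\asymp\la^{\vk-2}+(1-\la)^{\vk-2}\qquad(0<\vk<2).
\end{equation}
For $\vk\ge2$ we have $\eta_\vk\in C^2[0,1]$, and $\eta_2''<0$ on $(0,1)$. For $\vk>2$ the last
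fraction in~\eqref{eq:eta2} increases with $|y|$ from $0$ to $\infty$. So there is
$\la_0\in(0,\frac12)$ such that
\begin{equation}\label{eq:la0}
\eta_\vk''>0\ \text{ on }(0,\la_0)\cup(1-\la_0,1),\qquad\eta_\vk''<0\ \text{ on }(\la_0,1-\la_0).
\end{equation}

For self-adjoint $A$, and for $B$ such that $B$ and $B_P$ are invertible, let
\[
\CD(A,P;f)=f(A_P)-f(A)_P,\qquad\CR(B,P)=(B^{-1})_P-(B_P)^{-1}.
\]
The Schur complement formulas read
\begin{equation}\label{eq:schur}
\CR(B,P)=(B_P)^{-1}PB\Pp B^{-1}\Pp BP(B_P)^{-1}
=PB^{-1}\Pp\big((B^{-1})_{\Pp}\big)^{-1}\Pp B^{-1}P .
\end{equation}

Now let $A=\phi(H)$ and $P=\chi_E$ with $|E|<\infty$. By~\eqref{eq:dos} and the decay of $\phi$,
the operator $A_P$ is compact. Following Berezin~\cite{Be}, take an orthonormal eigenbasis $e_j$ of
$A_P$, with eigenvalues $\la_j$. The spectral measure $\nu_j$ of $A$ in the vector $e_j$ has mean
$\la_j$. By Jensen's inequality, all terms of the sum
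\[
\Xi_E(\la)=\sum_j\Big(\int(x-\la)_+\,d\nu_j(x)-(\la_j-\la)_+\Big)
\]
are non-negative. For concave $f\in C[0,1]\cap C^2(0,1)$, Taylor's formula at $\la_j$ gives
\begin{equation}\label{eq:shift}
\sum_j\langle e_j,\CD(A,P;f)e_j\rangle=-\int_0^1f''(\la)\,\Xi_E(\la)\,d\la\in[0,\infty].
\end{equation}
In particular $2\int\Xi_E=\|\Pp AP\|_2^2$. If this number is finite, the identity
in~\eqref{eq:shift} extends by linearity to all $f\in C^2[0,1]$.

\begin{lem}\label{lem:shift}
Suppose that $\vk<2$, or that $\Pp AP\in\BS_2$. Then $S_\vk(A,E)=-\int_0^1\eta_\vk''\,\Xi_E\,d\la$.
\end{lem}

\begin{proof}
By~\eqref{eq:etacomp} and~\eqref{eq:shift}, it suffices to show that
\begin{equation}\label{eq:trnorm}
\|\CD(A,P;\eta_\vk)\|_1\lesssim\int_0^1[\la(1-\la)]^{\min(\vk,2)-2}\,\Xi_E(\la)\,d\la .
\end{equation}
For small $s_0>0$, the function $\eta_\vk$ continues holomorphically to the $2s_0$-neighbourhood of
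$[0,1]$, cut along $(-\infty,0]$ and $[1,\infty)$. It is continuous up to the cuts. Its jump at
distance $s$ from $[0,1]$ is $O(s^\vk)$, and there is no jump if $\vk=2$. Cauchy's formula gives
\[
\eta_\vk(\la)=\frac1{2\pi i}\oint_{\dist(z,[0,1])=s_0}\frac{\eta_\vk(z)}{z-\la}\,dz
+\int_0^{s_0}j(s)\Big(\frac1{\la+s}+\frac1{1-\la+s}\Big)ds,\qquad|j(s)|\lesssim s^\vk .
\]
By~\eqref{eq:schur}, the first term contributes $O(\|\Pp AP\|_2^2)$ to the trace norm. Also
$\CR(A+s,P)\ge0$, so $\|\CR(A+s,P)\|_1=2\int(\la+s)^{-3}\Xi_E\,d\la$ by~\eqref{eq:shift}, and
similarly for $1-A$. Integration in $s$ proves~\eqref{eq:trnorm}.
\end{proof}

\section{A strong Szeg\H o theorem and two complementary bounds}\label{sec:results}

For a bounded, positive and invertible operator $B$ we have
\begin{equation}\label{eq:logrep}
\CD(B,P;\log)=\int_0^\infty\CR(B+\sigma,P)\,d\sigma\ge0 .
\end{equation}
Let $\CL(B,P)\in[0,\infty]$ be the trace of this operator. A \emph{weight} is a measurable function
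$\beta>0$ on $\R$ such that $\beta$ and $1/\beta$ are bounded. We abbreviate
$\CL(\beta(H),\chi_E)$ to $\CL(\beta,E)$, and do the same for similar quantities. Let $\X$ be the
set of bounded real functions $g$ which vanish on $(-\infty,0]$, tend to zero at infinity and
satisfy $\|g\|_\X<\infty$. Every admissible cutoff belongs to $\X$.

The first theorem identifies the limit for logarithmic test functions.

\begin{thm}\label{thm:szego}
Let $g\in\X$, and let $\La$ have finite measure and finite perimeter. As $\al\to\infty$ and
$\mu\to\mu_0\ge0$,
\[
\lim\,\al^{-2}\CL(e^g,\al\La)=\tfrac12\,[g]_{\mu_0}^2\,\Per(\La).
\]
\end{thm}

The second controls the singularities of $\eta_\vk$ at $0$ and $1$.

\begin{thm}\label{thm:tails}
Let $0<\vk<2$, let $\phi$ be $\vk$-admissible and let $|\La|<\infty$. Suppose that $\La$
satisfies~\eqref{eq:mink}, or that $\vk\ge2/3$ and $\Per(\La)<\infty$. Then, for $b=\phi$ and for
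$b=1-\phi$,
\[
\lim_{\delta\searrow0}\,\limsup_{\al\to\infty}\,\sup_{\mu\ge0}\,
\al^{-2}\int_0^\delta s^{\vk-1}\CL(s+b,\al\La)\,ds=0 .
\]
\end{thm}

The third shows that admissibility and finite perimeter are necessary.

\begin{thm}\label{thm:lower}
Let $0<\vk<2$, let $\phi$ be any cutoff function and let $0<|\La|<\infty$. As $\al\to\infty$ and
$\mu\to0$,
\[
\liminf\,\al^{-2}S_\vk(\phi(H),\al\La)\gtrsim N_\vk(\phi)\,\Per(\La).
\]
\end{thm}

\section{Sobolev and Schatten--von Neumann bounds}\label{sec:norms}

\subsection{The space \texorpdfstring{$\X$}{X}}
If $\Phi$ is Lipschitz and $\Phi(0)=0$, then clearly
$\|\Phi\circ g\|_\X\le\operatorname{Lip}(\Phi)\|g\|_\X$. For $p>2$ define the mean oscillation
\[
o(t,h)=\Big(\frac1{4h^2}\iint_{[t-h,t+h]^2}|g(u)-g(u')|^p\,du\,du'\Big)^{1/p}.
\]
Part (c) below is a weighted form of an estimate of Dorronsoro~\cite{Do}.

\begin{lem}\label{lem:X}
Let $g\in\X$ and $p>2$.
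\begin{enumerate}
\item[(a)] If $|\theta(t)|+|t\theta'(t)|\lesssim1$, then $\|\theta g\|_\X\lesssim\|g\|_\X$.
Moreover, $g$ is the limit, in norm and almost everywhere, of a uniformly bounded sequence in
$C_c^\infty(0,\infty)$.
\item[(b)] $\int_0^\infty|g|^p\,t^{p-1}\,dt\lesssim\|g\|_\X^p$.
\item[(c)] $\int_0^Rh^{-2}\int_\R(t^2+h^2)\,o(t,h)^2\,dt\,dh\lesssim\|g\|_\X^2+R^2\|g\|_\infty^2$
for all $R>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $0<t<u$ we have
$|(\theta g)(t)-(\theta g)(u)|\le|g(t)||\theta(t)-\theta(u)|+|\theta(u)||g(t)-g(u)|$, and
$\int_t^\infty|\theta(t)-\theta(u)|^2t^2(u-t)^{-2}du\lesssim t$. This proves the first claim. It
also shows that $\|\theta(\cdot/\delta)g\|_\X\to0$ as $\delta\to0$ when $\theta$ has bounded
support. By dominated convergence, $\operatorname{sgn}(g)(|g|-\delta)_+\to g$ in norm. These two
truncations reduce the second claim to functions with compact support in $(0,\infty)$, and those
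can be mollified in $H^{1/2}$.

(b) On $I_j=[2^j,2^{j+1}]$ the embedding $H^{1/2}\subset L^p$ gives
\[
\Big(2^{-j}\int_{I_j}|g|^p\Big)^{2/p}\lesssim2^{-j}\int_{I_j}g^2
+\iint_{I_j^2}\frac{|g(t)-g(u)|^2}{(t-u)^2}\,dt\,du .
\]
Multiply by $4^j$, sum over $j\in\Z$ and use $\ell^2\subset\ell^p$.

(c) The region $|t|\le2h$ contributes $O(R^2\|g\|_\infty^2)$, and $o(t,h)=0$ for $t<-2h$. The
embedding $H^{1/2-1/p}\subset L^p$ gives
\[
o(t,h)^2\lesssim\iint_{[t-h,t+h]^2}\frac{|g(u)-g(u')|^2}{(u-u')^2}
\Big(\frac{|u-u'|}h\Big)^{2/p}du\,du' .
\]
For $t>2h$ we have $t\asymp\min(u,u')$ here. For fixed $u,u'$, the variable $t$ ranges over an
interval of length at most $2h$, and $h\ge|u-u'|/2$. Integrating first in $t$ and then in $h$
gives the bound $\|g\|_\X^2$.
\end{proof}

\subsection{Two operator bounds}
Let $P=\chi_E$ with $|E|<\infty$. If $g(H)$ has a kernel $k\in L^2$, then
\begin{equation}\label{eq:HSformula}
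\|\Pp g(H)P\|_2^2=\tfrac12\int|k(z)|^2\,|E\triangle(E-z)|\,dz .
\end{equation}
The measure $|E\triangle(E-z)|$ is at most the total variation of $z\cdot\nabla\chi_E$, whose mean
over the directions of $z$ is $\frac12|z|\Per(E)$. Hence~\eqref{eq:moment} gives
\begin{equation}\label{eq:HS}
\|\Pp g(H)P\|_2^2\le[g]_\mu^2\Per(E)\lesssim\|g\|_\X^2\Per(E)
\end{equation}
for $g\in C_c^\infty(0,\infty)$. This extends to all $g\in\X$ by Lemma~\ref{lem:X}(a), since
$\|\cdot\|_2$ is lower semicontinuous under strong convergence.

\begin{lem}\label{lem:small}
Let $F$ lie in a cube of side $\ell$, and let $\psi\ge0$ be bounded and supported in $[0,2/\ell]$.
For each $\theta\in(0,1]$,
\[
\tr\log\big(1+\chi_F\psi(H)\chi_F\big)\lesssim y^\theta,\qquad\text{where }
y=\ell^3\int\psi(t)\,t^2\,dt .
\]
\end{lem}

\begin{proof}
Centre the cube at the origin. Then $\chi_F\psi(H)\chi_F=TT^*$, where $T$ has the kernel
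$(2\pi)^{-3/2}\chi_F(x)e^{ix\cdot\xi}\psi^{1/2}(H(\xi))$. On its support $|x\cdot\xi|\le2$. Expand
the exponential in a power series. The $n$th term has rank $O((n+1)^2)$ and Hilbert--Schmidt norm
at most $y^{1/2}2^n/n!$. So the singular values satisfy $s_j(T)\lesssim y^{1/2}j^{-N}$ for every
$N$. Now use $\log(1+s^2)\lesssim s^{2\theta}$.
\end{proof}

\section{Estimates for the mutual information}\label{sec:info}

In this section we prove Theorem~\ref{thm:tails}.

\subsection{Abstract results}
Let $B$ be bounded, positive and invertible, and define
\[
\CJ(B,P)=\CD(B,P;\log)+\CD(B^{-1},P;\log)=\log B_P+\log(B^{-1})_P,\qquad\CI(B,P)=\tr\CJ(B,P).
\]
Then $0\le\CL\le\CI$. Up to a factor, $\CI$ is the mutual information between the two parts of a
Gaussian field with covariance $B$~\cite{GY}. The next lemma collects its familiar properties. We
use the standard identity
\begin{equation}\label{eq:det}
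\det(e^Te^{-T'})=e^{\tr(T-T')}\qquad\text{for bounded $T,T'$ with }T-T'\in\BS_1 .
\end{equation}
It implies that, for $T\ge c>0$ and $0\le Y\in\BS_1$,
\begin{equation}\label{eq:logsub}
\tr\big(\log(T+Y)-\log T\big)=\tr\log(1+Y^{1/2}T^{-1}Y^{1/2})\le\tr\log(1+Y/c).
\end{equation}

\begin{lem}\label{lem:abs}
Let $B,B'$ be bounded, positive and invertible, with $\Pp BP$ and $\Pp B'P$ in $\BS_2$.
\begin{enumerate}
\item[(a)] If $B\ge c>0$, then $\CL(B,P)\le c^{-2}\|\Pp BP\|_2^2$. If $B\ge1$, then
$\CI(B,P)\le\tr\log B_P$.
\item[(b)] If $P=P_1+P_2$, then $\tr P_1\CJ(B,P)P_1\le\CI(B,P_1)$. Hence
$\CI(B,P)\le\CI(B,P_1)+\CI(B,P_2)$.
\item[(c)] $\CI(B,P)=\CI(cB,P)=\CI(B^{-1},P)=\CI(B,\Pp)$ for all $c>0$.
\item[(d)] $\CI(B+B',P)\le\CI(B,P)+\CI(B',P)$.
\item[(e)] If $P_j\to P$ strongly, then $\CI(B,P)\le\liminf\CI(B,P_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first bound in (a) follows from~\eqref{eq:schur} and~\eqref{eq:logrep}, and the second from
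$(B^{-1})_P\le1$. For $u=Pu$, completing the square gives
\begin{equation}\label{eq:var}
\langle u,\CR(B,P)u\rangle=\min_{v=Pv}\|B^{1/2}(B^{-1}u-v)\|^2 .
\end{equation}
Thus $P_1\CR(B,P)P_1\le\CR(B,P_1)$, which yields (b).

Let $K=(B_{\Pp})^{-1/2}\Pp BP(B_P)^{-1/2}$. Then
$(B^{-1})_P=(B_P)^{-1/2}(1-K^*K)^{-1}(B_P)^{-1/2}$. By (a), applied to $B$ and $B^{-1}$, the
operator $\CJ(B,P)$ is trace class. So~\eqref{eq:det} gives
\[
\CI(B,P)=\log\det\big(B_P(B^{-1})_P\big)=-\sum_j\log\big(1-s_j(K)^2\big).
\]
Exchanging $P$ and $\Pp$ replaces $K$ by $K^*$. This proves the last equality in (c), and the
others are obvious. The operator $K$ belonging to $B+B'$ is $W_{\Pp}^*(K\oplus K')W_P$, with the
isometries $W_P=\big((B_P)^{1/2},(B'_P)^{1/2}\big)^{\mathsf T}(B_P+B'_P)^{-1/2}$. Its singular
values are therefore bounded by those of $K\oplus K'$, which gives (d). Finally, $\CJ(B,P)$ is
non-negative and, when extended by zero, strongly continuous in $P$. So (e) is Fatou's lemma.
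\end{proof}

\subsection{An interior estimate}
Fix $n>2$, and let $\varrho(t)=c_n(1+|t|)^{-n}$ with $\int\varrho=1$. For $r>0$ write
$\langle h\rangle_t=\int r\varrho(r(t-u))h(u)\,du$. For $h\ge0$ we have
\begin{equation}\label{eq:peetre}
\langle h\rangle_u\le(1+r|u-t|)^n\langle h\rangle_t .
\end{equation}

\begin{lem}\label{lem:interior}
Let $\beta$ be a weight, let $|F'|<\infty$, and suppose that $F$ contains the closed
$r$-neighbourhood of $F'$. Then
\[
\tr\chi_{F'}\CJ(\beta,F)\chi_{F'}\le C_n|F'|\,\Delta(r),\qquad
\Delta(r)=\int_\R(t^2+r^{-2})\log\big(\langle\beta\rangle_t\langle1/\beta\rangle_t\big)\,dt .
\]
\end{lem}

\begin{proof}
Let $B=\beta+\sigma$ with $\sigma>0$, let $\bar B(t)=\langle B\rangle_t$, and put
$v=\vartheta_r*(1/\bar B)$. By~\eqref{eq:speed}, $v(H)$ maps functions on $F'$ to functions on $F$.
So~\eqref{eq:var} and~\eqref{eq:dos} give
\begin{equation}\label{eq:trial}
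\tr\chi_{F'}\CR(B,F)\chi_{F'}\le|F'|\int B(u)\,\big|1/B(u)-v(u)\big|^2u^2\,du .
\end{equation}
Fix $t$ and set
\[
J(t)=\big\langle B\,|1/B-1/\bar B(t)|^2\big\rangle_t=\langle1/B\rangle_t-1/\bar B(t).
\]
By the Cauchy--Schwarz inequality, $\langle|B-\bar B(t)|\rangle_t\le\bar B(t)^{3/2}J(t)^{1/2}$.
Using~\eqref{eq:peetre} in the numerator and in the denominator, we find
\[
\Big|\frac1{\bar B(u)}-\frac1{\bar B(t)}\Big|
\le\frac{\langle|B-\bar B(t)|\rangle_u}{\bar B(u)\bar B(t)}
\le(1+r|u-t|)^{2n}\Big(\frac{J(t)}{\bar B(t)}\Big)^{1/2}.
\]
Since $\vartheta$ is a Schwartz function with integral one, it follows that
$|v(u)-1/\bar B(t)|^2\lesssim J(t)/\bar B(t)$ for $|u-t|\le1/r$. Consequently,
\[
r\int_{|u-t|\le1/r}B\,|1/B-v|^2\,du\lesssim J(t).
\]
Multiply by $t^2+r^{-2}$ and integrate in $t$. This bounds the integral in~\eqref{eq:trial} by
$C_n\int(t^2+r^{-2})J(t)\,dt$. Now
$\int_0^\infty J(t)\,d\sigma=\log\langle\beta\rangle_t-\langle\log\beta\rangle_t$. It remains to
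use~\eqref{eq:logrep} and to add the same estimate for $1/\beta$.
\end{proof}

\subsection{Regular sets}
We call a set $F$ \emph{$(M,\ell)$-regular} if $|F|\le M\ell$ and
\[
|\{x:\dist(x,\partial F)<r\}|\le Mr\qquad\text{for }0<r\le\ell .
\]
Then $|F\triangle(F-z)|\le M|z|$ for $|z|<\ell$, so that $\Per(F)\lesssim M$. The set $\al F$ is
$(\al^2M,\al\ell)$-regular.

\begin{prop}\label{prop:reg}
Let $p\ge3$, let $g\in\X$ and put $\Gamma=1+\|g\|_\infty$. Let $\beta$ be a weight such that
\begin{equation}\label{eq:control}
\beta(t)/\beta(u)\le\big(1+|g(t)-g(u)|\big)^p\qquad\text{for all }t,u\in\R .
\end{equation}
The following bounds hold with constants depending only on $p$.
\begin{enumerate}
\item[(a)] If $F$ lies in a cube of side $\ell$ and $\ell\|g\|_\X\le1$, then
\[
\CI(\beta,F)\lesssim(\Per(F)+\ell^2)\|g\|_\X^2+\Gamma^2 .
\]
The term $\Gamma^2$ can be omitted if $g=0$ on $(0,1/\ell]$.
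\item[(b)] If $F$ is $(M,\ell)$-regular, then
$\CI(\beta,F)\lesssim M\,\Gamma^2\big(\|g\|_\X^2+\ell^{-2}\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We may normalize $\beta=1$ on $(-\infty,0]$. Since $1/\beta$ also satisfies~\eqref{eq:control},
it is enough to bound $\CL(\beta,F)$. Let $\beta_0=\min(2,\max(\beta,\frac12))$ and
$\psi=(\beta-2)_+$. Where $\beta\ne\beta_0$ we have $|g|\gtrsim1$. Hence $\psi$ has compact support,
and
\[
\beta\le\beta_0+\psi,\qquad\psi\lesssim|g|^p,\qquad\log\beta_0-\log\beta\le C|g|^3,\qquad
\|\beta_0-1\|_\X\lesssim\|g\|_\X .
\]
Split $\psi=\psi_1+\psi_2$ with $\psi_1=\psi\chi_{(0,1/\ell]}$. Operator monotonicity of the
logarithm, \eqref{eq:logsub} and~\eqref{eq:dos} give
\[
\CL(\beta,F)\le\CL(\beta_0,F)+C\ell^3\int|g|^3t^2\,dt+C\ell^3\int_{1/\ell}^\infty|g|^pt^2\,dt
+\tr\log\big(1+2\chi_F\psi_1(H)\chi_F\big).
\]
The first term is $O(\Per(F)\|g\|_\X^2)$ by Lemma~\ref{lem:abs}(a) and~\eqref{eq:HS}. By
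Lemma~\ref{lem:X}(b), the next two are $O((\ell\|g\|_\X)^3)$ and $O((\ell\|g\|_\X)^p)$. The last
term is $O(\Gamma^2)$ by Lemma~\ref{lem:small} with $\theta=2/p$, and it vanishes if $g=0$ on
$(0,1/\ell]$.

(b) Let $R=\|g\|_\X+3/\ell$, and tile $\R^3$ by cubes of side $1/R$. At most $3MR^2$ of these cubes
$Q$ meet the layer $\{\dist(x,\partial F)<1/R\}$, and for them $\sum_Q\Per(F\cap Q)\lesssim M$. By
part (a) and Lemma~\ref{lem:abs}(b), the layer contributes at most
$\sum_Q\CI(\beta,F\cap Q)\lesssim M\Gamma^2R^2$ to the trace of $\CJ(\beta,F)$.

The rest of $F$ is the union of the sets $F_j=\{x\in F:r_j\le\dist(x,\partial F)<2r_j\}$, where
$r_j=2^j/R$ and $j\ge0$. They satisfy $|F_j|\le2Mr_j$. Apply Lemma~\ref{lem:interior} to $F_j$ with
$n=2p+2$, and average over $r\in(r_j/2,r_j)$. The total contribution of the $F_j$ is then at most
$CM\int_{1/(2R)}^\infty\Delta(r)\,dr$.

To estimate $\Delta$, let $\mathbb E$ denote the average over two independent points $u,u'$, each
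with density $r\varrho(r(t-\cdot))$. Put $y=|g(u)-g(u')|$ and $Y=(\mathbb Ey^p)^{2/p}$.
By~\eqref{eq:control},
\[
\langle\beta\rangle_t\langle1/\beta\rangle_t=\mathbb E\cosh\log\frac{\beta(u)}{\beta(u')}
\le1+C\,\mathbb E(y^2+y^p)\le1+C(Y+Y^{p/2}).
\]
The logarithm of the right side is $O(Y)$. A dyadic decomposition in $r\max(|u-t|,|u'-t|)$ gives
$\mathbb Ey^p\lesssim\sum_{i\ge0}2^{-i(n-2)}o(t,2^i/r)^p$. Hence
$Y\lesssim\sum_i2^{-4i}o(t,2^i/r)^2$. Substituting $h=2^i/r$ and using Lemma~\ref{lem:X}(c), we get
\[
\int_{1/(2R)}^\infty\Delta(r)\,dr\lesssim\sum_{i\ge0}2^{-3i}\big(\|g\|_\X^2+4^iR^2\Gamma^2\big)
\lesssim\Gamma^2R^2 .\qedhere
\]
\end{proof}

\subsection{Decomposition of the weight}
The factor $\Gamma^2$ makes Proposition~\ref{prop:reg} too weak for a direct application to $s+b$.
We first split $b$ according to its size. An \emph{atom of size $\ell$} is a
$(C_0\ell^2,\ell)$-regular set contained in a cube of side $\ell$. Here $C_0$ is the absolute
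constant provided by the proof of Lemma~\ref{lem:decomp} below.

\begin{prop}\label{prop:layers}
Let $0<\vk<2$, let $\phi$ be $\vk$-admissible, and let $b=\phi$ or $b=1-\phi$.
\begin{enumerate}
\item[(a)] There is a function $Z\ge0$ with $\int_0^1s^{\vk-1}Z(s)\,ds<\infty$ such that
$\CI(s+b,F)\lesssim M(1+\ell^{-2})Z(s)$ for all $s\in(0,1]$ and all $(M,\ell)$-regular sets $F$.
\item[(b)] If $\vk\ge2/3$, then $\int_0^1s^{\vk-1}\CI(s+b,F)\,ds\lesssim\ell^2$ for all atoms $F$
of any size $\ell>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $b_0\in\{0,1\}$ be the value of $b$ on $(-\infty,0]$, and put
$Y(s)=\|\min(b/s,2)-\min(b_0/s,2)\|_\X^2$. The norm of $\partial_x\min(x/s,2)$ in
$L^2((0,\infty),s^{\vk-1}ds)$ is $Cx^{\vk/2-1}$. By Minkowski's inequality, the norm of
$\min(x/s,2)-\min(x'/s,2)$ in this space is $O(|x^{\vk/2}-x'^{\vk/2}|)$. Therefore
\[
\int_0^\infty s^{\vk-1}Y(s)\,ds\lesssim N_\vk(\phi)<\infty .
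\]
Let $N=N(s)$ be the largest integer with $2^Ns\le2$, and define
\[
Z(s)=\sum_{n=0}^N2^{n\vk/2}\big(Y(2^ns)+1\big).
\]
Then $\int_0^1s^{\vk-1}Z(s)\,ds<\infty$, because $\sum2^{-n\vk/2}<\infty$ and
$\sum_{n\le N}2^{n\vk/2}\lesssim s^{-\vk/2}$.

(a) Put $p=16/\vk$. Choose Lipschitz functions $\zeta_0,\zeta\ge0$, supported in $[0,2]$ and
$[\frac12,2]$ respectively, such that $\sum_{n\ge0}\zeta_n^p=1$ on $[0,\infty)$, where
$\zeta_n=\zeta(2^{-n}\,\cdot\,)$ for $n\ge1$. With $x=b/s$,
\begin{equation}\label{eq:split}
1+x=2^{-N-1}+\sum_{n=0}^N2^{-n-1}\beta_n,\qquad\beta_n=1+2^{n+1}x\,\zeta_n(x)^p .
\end{equation}
Lemma~\ref{lem:abs}(c),(d) gives $\CI(s+b,F)\le\sum_n\CI(\beta_n,F)$.

The weights $\beta_0^{\pm1}$ are fixed Lipschitz functions of $\min(x,2)$. By
Lemma~\ref{lem:abs}(a) and~\eqref{eq:HS}, $\CI(\beta_0,F)\lesssim MY(s)$. For $n\ge1$ write
$\beta_n=1+y_n^p$ with $y_n\ge0$. Then $y_n$ is $2^{(2n+1)/p}$ times a fixed Lipschitz function of
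$\min(2^{-n}x,2)$. Let $g_n$ be $y_n$ minus its value on $(-\infty,0]$. The function
$y\mapsto(1+y^p)^{1/p}$ is at least $1$ and has Lipschitz constant $1$, so the pair $\beta_n,g_n$
satisfies~\eqref{eq:control}. Moreover,
\begin{equation}\label{eq:gn}
(1+\|g_n\|_\infty)^2\lesssim2^{n\vk/4},\qquad\|g_n\|_\X^2\lesssim2^{n\vk/4}\,Y(2^ns).
\end{equation}
Now (a) follows from Proposition~\ref{prop:reg}(b).

(b) Choose $\ell_1>0$ such that $\phi\le\frac12$ on $[2/\ell_1,\infty)$. For $\ell\ge\ell_1$ the
claim follows from (a), so let $\ell<\ell_1$. We shall show that
\begin{equation}\label{eq:atom}
\CI(2s+b,F)\lesssim\ell^2Z(s)+\min(y,y^{1/2}),\qquad y=\ell^3s^{-3\vk/2},\quad0<s\le\tfrac12 .
\end{equation}
This is enough, since $\int_0^\infty s^{\vk-1}\min(y,y^{1/2})\,ds=C\ell^2$.

Let $b=\phi$ and $\theta(t)=\min(1,(\ell t-1)_+)$. In~\eqref{eq:split}, replace $\beta_n$ by
$1+(\theta y_n)^p$ for $n\ge1$. Then $2+x$ is the new right side plus $1+\psi$, where
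\[
\psi=x\,\big(1-\zeta_0(x)^p\big)(1-\theta^p).
\]
The functions $\theta g_n=\theta y_n$ vanish on $(0,1/\ell]$, and they satisfy~\eqref{eq:gn} by
Lemma~\ref{lem:X}(a). Use Proposition~\ref{prop:reg}(a) if $\ell\|\theta g_n\|_\X\le1$, and
Proposition~\ref{prop:reg}(b) otherwise. In both cases the $n$th weight contributes
$O(\ell^22^{n\vk/2}Y(2^ns))$. The function $\psi$ is supported in $[0,2/\ell]$ and vanishes where
$x\le1$. Since $3\vk/2\ge1$, we have $\psi\le x^{3\vk/2}$. Lemma~\ref{lem:X}(b), applied to
$\phi^{\vk/2}$ with exponent $3$, gives $\int\psi\,t^2dt\lesssim s^{-3\vk/2}$. Thus
$\CI(1+\psi,F)\lesssim\min(y,y^{1/2})$ by Lemmas~\ref{lem:abs}(a) and~\ref{lem:small}. This
proves~\eqref{eq:atom} for $b=\phi$.

For $b=1-\phi$ we pass to the inverse weight and write
\[
\frac4{2s+b}=\Big(\frac4{2s+\max(b,\frac12)}-1\Big)+(1+\psi),\qquad
0\le\psi\le2s^{-1}\chi_{[0,2/\ell_1]} .
\]
The first weight takes values in $[1,7]$ and is a Lipschitz function of $\phi$, uniformly in $s$.
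It contributes $O(\ell^2)$. The second is treated as before, because $s^{-1}\le s^{-3\vk/2}$.
\end{proof}

\subsection{Decomposition of a set of finite perimeter}
The procedure below is modelled on that of Naor and Young~\cite{NY}. We stop it at a small scale,
so that the pieces have small total perimeter.

\begin{lem}\label{lem:decomp}
Let $\La$ have finite measure and finite perimeter, and let $\epsilon>0$. There are $M,\ell_0>0$
and a sequence of finite unions of cubes, converging to $\La$ in measure, with the following
property. Each of them can be turned into an $(M,\ell_0)$-regular set in finitely many steps. The
$i$th step removes a subset $F_i$ or adds a disjoint set $F_i$, where $F_i$ is an atom of size
$\ell_i$, and $\sum_i\ell_i^2\le\epsilon$.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $E$ be a finite union of cells of the unit grid. Let $Q_k(x)$ be the cube of
side $2k+1$ centred at the cell $x$. Call $Q=Q_k(x)$ \emph{removable} if
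\[
\Per(E\triangle F)\le\Per(E)-\tfrac18(k+1)^2\qquad\text{for }F=E\cap Q\text{ or for }F=Q\setminus E .
\]
Suppose that no cube with $k<n$ is removable.

Let $x$ be a cell of $E$ and $v_k=|E\cap Q_k(x)|$. The interface between $E\cap Q_k$ and
$E\setminus Q_k$ has area $e_k\le v_{k+1}-v_k$. For $k<n$, the isoperimetric inequality for unions
of cells gives
\[
6v_k^{2/3}\le\Per(E\cap Q_k)=\Per(E)-\Per(E\setminus Q_k)+2e_k
\le\tfrac18(k+1)^2+2(v_{k+1}-v_k).
\]
If $v_k\ge(k+1)^3/64$, this yields $v_{k+1}\ge v_k+\frac18(k+1)^2\ge(k+2)^3/64$. As $v_0=1$, we get
$v_k\ge(k+1)^3/64$ for all $k\le n$. The same argument applies to the complement of $E$.

By the relative isoperimetric inequality, $\partial E$ therefore has area $\gtrsim r^2$ in every
ball of radius $r\le n+1$ centred on $\partial E$. (For $r\le10$ this is trivial.) Taking a maximal
$2r$-separated subset of $\partial E\cap\Omega$, we deduce that, for any set $\Omega$ and
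$r\le n+1$,
\begin{equation}\label{eq:tube}
|\{x:\dist(x,\partial E\cap\Omega)<r\}|\lesssim
r\cdot\operatorname{area}\{x\in\partial E:\dist(x,\Omega)<r\}.
\end{equation}
On the other hand, comparing $E$ with $E\setminus Q_k$ shows that $\partial E$ has area
$O((k+1)^2)$ in every cube $Q_k$ with $k<n$. So it has area $O((n+1)^2)$ in every cube of side
$4(n+1)$.

Now let $Q=Q_n(x)$, and let $F$ be $E\cap Q$ or $Q\setminus E$. Then
$\partial F\subset(\partial E\cap Q)\cup\partial Q$. By~\eqref{eq:tube} and the last bound, $F$ is
an atom of size $2n+1$, for a suitable absolute constant $C_0$.

\emph{Step 2.} Let $\Per_1(E)=\sum_{i=1}^3|\partial_i\chi_E|(\R^3)$. This functional is lower
semicontinuous under convergence in measure, and it equals $\Per(E)$ on unions of cells. Let $u_h$
be obtained by averaging $\chi_\La$ over the cells of the grid of mesh $h$. Then $u_h\to\chi_\La$
in $L^1$. Since $|\La\triangle(\La-he_i)|\le h|\partial_i\chi_\La|(\R^3)$, the coarea formula gives
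$\int_0^1\Per_1(\{u_h>\tau\})\,d\tau\le\Per_1(\La)$. We can therefore choose $\tau=\tau(h)$,
bounded away from $0$ and $1$, such that $E_h=\{u_h>\tau\}$ satisfies
$\Per(E_h)\le\Per_1(\La)+\epsilon/64$. Each $E_h$ is a finite union of cells, and
$|E_h\triangle\La|\to0$.

\emph{Step 3.} Let $h\le\ell_0$ and start from $E_h$. As long as there is a removable cube with
$k<\ell_0/h$ (in units of $h$), choose one with minimal $k$ and replace the current set $E$ by
$E\triangle F$. By Step 1, each such $F$ is an atom, of size $\ell_i\le3\ell_0$. Each step lowers
the perimeter by at least $\ell_i^2/32$. So the process stops at a set $E_h'$, and
\[
\sum\ell_i^2\le32\big(\Per(E_h)-\Per(E_h')\big),\qquad
|E_h\triangle E_h'|\le\sum\ell_i^3\le96\,\ell_0\Per(E_h).
\]
By lower semicontinuity, we can fix $\ell_0$ so small that
$\Per(E_h')\ge\Per_1(\La)-\epsilon/64$ for all small $h$. Then $\sum\ell_i^2\le\epsilon$. Finally,
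\eqref{eq:tube} with $\Omega=\R^3$ shows that $E_h'$ is $(M,\ell_0)$-regular, with $M$ independent
of $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tails}}
If~\eqref{eq:mink} holds, then $\al\La$ is $(\al^2M,\al)$-regular for some $M$, and the claim
follows from Proposition~\ref{prop:layers}(a).

In the other case, apply Lemma~\ref{lem:decomp} and dilate all sets by $\al$. If $F\subset E$, then
$\CI(\beta,E)\le\CI(\beta,E\triangle F)+\CI(\beta,F)$ by Lemma~\ref{lem:abs}(b). If $F$ is disjoint
from $E$, the same inequality follows on passing to complements, by Lemma~\ref{lem:abs}(c). We
iterate it, and then use Proposition~\ref{prop:layers}, Lemma~\ref{lem:abs}(e) and Fatou's lemma.
For $\al\ell_0\ge1$ and $\delta\le1$ the result is
\[
\al^{-2}\int_0^\delta s^{\vk-1}\CI(s+b,\al\La)\,ds\lesssim M\int_0^\delta s^{\vk-1}Z(s)\,ds+\epsilon ,
\]
uniformly in $\mu$. Let first $\delta\to0$ and then $\epsilon\to0$.\qed

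\section{Proof of the strong Szeg\H o theorem}\label{sec:szego}

\subsection{Blow-up at the reduced boundary}
We use De Giorgi's structure theorem~\cite[Chapter 15]{Ma}. If $\Per(\La)<\infty$, then
$\nabla\chi_\La=\mathbf n_x\,dS_x$, where $dS$ is the area measure on the reduced boundary
$\partial^*\La$ and $\mathbf n_x$ is the inner unit normal. For every $x\in\partial^*\La$, the sets
$\al(\La-x)$ converge locally in measure to $\{z:z\cdot\mathbf n_x>0\}$ as $\al\to\infty$. Limits of
the following kind are known for nonlocal perimeters~\cite{Da} and for dilation volumes~\cite{KR}.

\begin{lem}\label{lem:blow}
Let $\Phi_j$ and $\Phi$ be complex functions on the measurable subsets of $\R^3$, continuous under
local convergence in measure, such that $\Phi_j(E_j)\to\Phi(E)$ whenever $E_j\to E$. Suppose that
$|\Phi_j(E)|\le\int_E\omega$, where $\omega(z)=C(1+|z|)^{-5}$. If $\Per(\La)<\infty$ and
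$\al_j\to\infty$, then
\[
\al_j^{-2}\int_{y\notin\al_j\La}\Phi_j(\al_j\La-y)\,dy\longrightarrow
\int_{\partial^*\La}\int_0^\infty\Phi(\{z:z\cdot\mathbf n_x>t\})\,dt\,dS_x .
\]
\end{lem}

\begin{proof}
We may assume that $\La$ is a Borel set of positive measure. Put
$\Psi_j(E)=\Phi_j(E)/\int_E\omega$, and define $\Psi$ likewise. Let $\chi$ be the indicator
function of $\al_j\La$, and let $h_j(y)=(1-\chi(y))\Psi_j(\al_j\La-y)$, so that $|h_j|\le1$. As
measures in $y$, we have $\chi(y+z)-\chi(y)=\int_0^1z\cdot\nabla\chi(y+\tau z)\,d\tau$. The left
side of the claim therefore equals
\[
\al_j^{-2}\!\int\omega(z)\int h_j(y)\big(\chi(y+z)-\chi(y)\big)dy\,dz
=\int_{\partial^*\La}\int_0^1\!\!\int\omega(z)\,(z\cdot\mathbf n_x)\,h_j(\al_jx-\tau z)\,dz\,d\tau\,dS_x .
\]
Fix $x$ and $\tau>0$, and write $\mathbf n=\mathbf n_x$. By the structure theorem,
$h_j(\al_jx-\tau z)$ converges locally in measure in $z$. The limit is
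$\Psi(\{y:y\cdot\mathbf n>\tau z\cdot\mathbf n\})$ if $z\cdot\mathbf n>0$, and zero otherwise.
Apply dominated convergence and substitute $t=\tau z\cdot\mathbf n$. The two inner integrals tend to
\[
\int_0^\infty\Psi(\{y:y\cdot\mathbf n>t\})\int_{z\cdot\mathbf n>t}\omega(z)\,dz\,dt
=\int_0^\infty\Phi(\{y:y\cdot\mathbf n>t\})\,dt .\qedhere
\]
\end{proof}

\subsection{The half-space}
For a weight $\beta$, functions $g_1,g_2\in\X$ and a self-adjoint operator $h$, put
\[
T(h,P)=\tr\big[(\beta(h)_P)^{-1}Pg_1(h)\Pp g_2(h)P\big].
\]
Fix $\mu=\mu_0$ and a unit vector $\mathbf n$. For $\hat\xi\perp\mathbf n$, let $h_{\hat\xi}$ be the
differential operator on $L^2(\R;\C^4)$ with symbol $k\mapsto H(\hat\xi+k\mathbf n)$. In this
subsection $P=\chi_{(0,\infty)}$. Define
\[
\CT_{\mathbf n}(\beta,g_1,g_2)=\frac1{(2\pi)^2}\int_{\mathbf n^\perp}T(h_{\hat\xi},P)\,d\hat\xi .
\]
Let $g\in C_c^\infty(0,\infty)$, and let $k$ be the kernel of $g(H)$. Plancherel's theorem in the
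tangential variables and~\eqref{eq:moment} give
\begin{equation}\label{eq:fibre}
\frac1{(2\pi)^2}\int_{\mathbf n^\perp}\|\Pp g(h_{\hat\xi})P\|_2^2\,d\hat\xi
=\int(z\cdot\mathbf n)_+|k(z)|^2\,dz=[g]_{\mu_0}^2 .
\end{equation}
The operators $h_{\hat\xi}$ have absolutely continuous spectrum. So bounded almost everywhere
convergence of functions implies strong convergence of the corresponding operators. By
Lemma~\ref{lem:X}(a) and Fatou's lemma, the left side of~\eqref{eq:fibre} is at most
$[g]_{\mu_0}^2$ for every $g\in\X$. Hence
\begin{equation}\label{eq:Tbound}
|\CT_{\mathbf n}(\beta,g_1,g_2)|\lesssim\|1/\beta\|_\infty\|g_1\|_\X\|g_2\|_\X .
\end{equation}
By dominated convergence, $\CT_{\mathbf n}$ is also continuous under almost everywhere convergence
of weights that are uniformly bounded above and below.

\begin{lem}\label{lem:half}
For $g\in\X$ and $\tau\in[0,1]$ we have
$\CT_{\mathbf n}(e^{\tau g},e^{\tau g}-1,g)=\tau\,[g]_{\mu_0}^2$.
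\end{lem}

\begin{proof}
If $g_j\to g$ as in Lemma~\ref{lem:X}(a), then $e^{\tau g_j}-1\to e^{\tau g}-1$ in norm, by the
generalized dominated convergence theorem. In view of the continuity just noted, we may assume that
$g\in C_c^\infty(0,\infty)$. Write $g(t)=a_0(t^2)+a_1(t^2)\,t$ with $a_0,a_1\in C_c^\infty$, and let
$h=h_{\hat\xi}$ and $G=g(h)$.

Since $h^2=-d^2/dx^2+|\hat\xi|^2+\mu_0^2$, each $a_i(h^2)$ is the convolution with a scalar
Schwartz function. Restricting this function to $\pm x>0$ defines operators $a_i^\pm$, whose
symbols are $O((1+|k|)^{-1})$. Then $G_\pm=a_0^\pm+a_1^\pm h$ are bounded operators, and because $h$
is local,
\[
G=G_++G_-,\qquad G_+G_-=G_-G_+,\qquad\Pp G_+P=0,\qquad PG_-\Pp=0 .
\]
Let $Y_\pm=(G_\pm)_P$ and $B=e^{\tau G}=e^{\tau G_-}e^{\tau G_+}$. Then
$B_P=e^{\tau Y_-}e^{\tau Y_+}$ and $PB\Pp=e^{\tau Y_-}Pe^{\tau G_+}\Pp$. Since $G_-$ commutes with
$e^{\tau G_+}$,
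\begin{align*}
(B_P)^{-1}PB\Pp GP&=e^{-\tau Y_+}Pe^{\tau G_+}\Pp G_-P
=e^{-\tau Y_+}\big(Y_-e^{\tau Y_+}-e^{\tau Y_+}Y_-\big)\\
&=\int_0^\tau e^{-\sigma Y_+}[Y_-,Y_+]\,e^{\sigma Y_+}\,d\sigma .
\end{align*}
In the same way, $[Y_-,Y_+]=PG_+\Pp G_-P=PG\Pp GP$. Thus $T(h,P)=\tau\|\Pp GP\|_2^2$, and the claim
follows from~\eqref{eq:fibre}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:szego}}
Let now $P=\chi_{\al\La}$, $G=g(H)$ and $B_\tau=e^{\tau G}$. We differentiate a determinant, as
in~\cite{W76}. The operator $W(\tau)=(B_\tau)_P\,e^{-\tau G_P}$ has the derivative
$PB_\tau\Pp GP\,e^{-\tau G_P}$, which is continuous in trace norm by~\eqref{eq:HS}.
By~\eqref{eq:det} and Lemma~\ref{lem:abs}(a),
\begin{equation}\label{eq:Lint}
\CL(e^g,\al\La)=\log\det W(1)=\int_0^1\tr\big[((B_\tau)_P)^{-1}PB_\tau\Pp GP\big]\,d\tau .
\end{equation}
The integrand is $T(H,P)$ with $\beta=e^{\tau g}$, $g_1=e^{\tau g}-1$ and $g_2=g$.
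By~\eqref{eq:HS}, the quantity $\al^{-2}T(H,P)$ satisfies the bound~\eqref{eq:Tbound} with an extra
factor $\Per(\La)$. By Lemma~\ref{lem:half} and dominated convergence in~\eqref{eq:Lint}, it
remains to show that
\begin{equation}\label{eq:Tlim}
\al^{-2}\,T(H_\mu,\chi_{\al\La})\longrightarrow
\int_{\partial^*\La}\CT_{\mathbf n_x}(\beta,g_1,g_2)\,dS_x
\end{equation}
for every weight $\beta$ and all $g_1,g_2\in\X$. The same bounds let us assume that
$g_1,g_2\in C_c^\infty(0,\infty)$.

Let $k_1,k_2$ be the Schwartz kernels of $g_1(H_\mu)$ and $g_2(H_\mu)$, and define
\[
\Phi_\mu(E)=\big\langle\chi_Ek_2,\,\big(\beta(H_\mu)_{\chi_E}\big)^{-1}\chi_Ek_1\big\rangle ,
\]
where the inner product includes a sum over the four columns. By cyclicity of the trace and
translation invariance, $T(H_\mu,\chi_E)=\int_{y\notin E}\Phi_\mu(E-y)\,dy$. The Cauchy--Schwarz
inequality gives $|\Phi_\mu(E)|\le\int_E\omega$, uniformly for $\mu$ in a bounded set.

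The operators $\chi_E\beta(H_\mu)\chi_E+1-\chi_E$ are uniformly positive and strongly continuous in
$(\mu,E)$. So their inverses are strongly continuous, and $\Phi_\mu(E)$ is jointly continuous. Hence
Lemma~\ref{lem:blow} applies along any sequence $\al_j\to\infty$, $\mu_j\to\mu_0$. Finally,
Plancherel's theorem in the tangential variables gives
$\int_0^\infty\Phi_{\mu_0}(\{z\cdot\mathbf n>t\})\,dt=\CT_{\mathbf n}(\beta,g_1,g_2)$. This
proves~\eqref{eq:Tlim}.\qed

\section{Lower bounds}\label{sec:lower}

Let $0<\vk<2$. By~\eqref{eq:shift}, $\tr\CR(1+\phi/s,E)=\int2s(\la+s)^{-3}\Xi_E\,d\la$, and there is
a similar formula for $1-\phi$. Together with~\eqref{eq:etacomp} and Lemma~\ref{lem:shift}, this
shows that
\begin{equation}\label{eq:SR}
S_\vk(\phi(H),E)\asymp\sum_{b\in\{\phi,1-\phi\}}\int_0^\infty s^{\vk-1}\tr\CR(1+b/s,E)\,ds .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}}
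Let $P=\chi_{\al\La}$. Suppose that $g\ge0$ is bounded, vanishes on $(-\infty,0]$ and tends to zero
at infinity. We claim that, with the convention $0\cdot\infty=0$,
\begin{equation}\label{eq:liminf}
\liminf\,\al^{-2}\|\Pp g(H_\mu)P\|_2^2\ge[g]_0^2\,\Per(\La).
\end{equation}
In momentum space, the commutator $[P,g(H)]$ has the kernel
$c\,\hat\chi_{\al\La}(\xi-\xi')(G(\xi')-G(\xi))$. By~\eqref{eq:GG}, replacing $g$ by $(g-\delta)_+$
does not increase the left side of~\eqref{eq:liminf}. By monotone convergence on the right side, we
may thus assume that $g$ has compact support. The kernel of $g(H_\mu)$ then converges in $L^2$ as
$\mu\to0$. Moreover, $\liminf\al|\La\triangle(\La-z/\al)|$ is at least the total variation of
$z\cdot\nabla\chi_\La$. The mean of the latter over the directions of $z$ is
$\frac12|z|\Per(\La)$, also when $\Per(\La)=\infty$. So~\eqref{eq:liminf} follows
from~\eqref{eq:HSformula}, \eqref{eq:moment} and Fatou's lemma.

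For $B\ge1$, the second formula in~\eqref{eq:schur} gives $\tr\CR(B,P)\ge\|\Pp B^{-1}P\|_2^2$. Up
to a sign and an additive constant, $s/(s+b)$ is a function to which~\eqref{eq:liminf} applies. Also,
for $x>y\ge0$,
\[
\int_x^{2x}s^{\vk-1}\Big|\frac s{s+x}-\frac s{s+y}\Big|^2ds\gtrsim x^{\vk-2}(x-y)^2
\ge(x^{\vk/2}-y^{\vk/2})^2 .
\]
Insert these bounds into~\eqref{eq:SR} and use Fatou's lemma. We obtain the lower bound
$\Per(\La)\sum_b[b^{\vk/2}]_0^2\asymp\Per(\La)N_\vk(\phi)$.\qed

\subsection{A set of finite perimeter without an area law}
For $n\ge3$ let $\al_n=2^{n^2}$ and $\delta_n=\al_n^{-3/2}$. Let $\La_n$ be the union of the open
cubes of side $\delta_n$ centred at the points of
$\al_n^{-1}\Z^3\cap[2^{-n},\frac32\,2^{-n}]^3$. Then $\Per(\La_n)\asymp8^{-n}$, so
$\La=\bigcup_n\La_n$ is a bounded open set of finite perimeter.

\begin{prop}\label{prop:dust}
Let $\vk<2/3$, and let $\phi$ be continuous and $\vk$-admissible. If $\mu_n\to0$, then
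$\al_n^{-2}S_\vk(\phi(H_{\mu_n}),\al_n\La)\to\infty$.
\end{prop}

\begin{proof}
Let $P=\chi_{\al_n\La}$, $P_1=\chi_{\al_n\La_n}$ and
$v=|\al_n\La_n|\asymp8^{-n}\al_n^3\delta_n$. Let $s\in[\delta_n,2\delta_n]$ with $n$ large. Choose
$0\le\psi\in C_c^\infty(0,\infty)$, not identically zero, with $\phi>0$ on $\supp\psi$.

The set $\al_n\La_n$ consists of cubes of volume $\delta_n$ centred at points of $\Z^3$. Its
distance from the rest of $\al_n\La$ is $\gtrsim2^{-n}\al_n$. The kernel of $\psi(H)$ decays
rapidly, uniformly in $n$, and therefore $\|P\psi(H)P_1\|_2^2\lesssim sv$.

Put $K=s\,(s+\phi(H))^{-1}$ and $V=\Pp\psi(H)P_1$. By~\eqref{eq:dos},
\[
\|K^{1/2}V\|_2\le\|K^{1/2}\psi(H)P_1\|_2+\|P\psi(H)P_1\|_2\lesssim(sv)^{1/2}.
\]
Since $\Pp P_1=0$, we also have
\[
-\tr V^*KP=\tr P_1\psi(H)(1-K)P_1-\tr P_1\psi(H)P(1-K)P_1 .
\]
The first term on the right is $\gtrsim v$ by~\eqref{eq:dos}. By~\eqref{eq:dos} and
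Lemma~\ref{lem:X}(b),
\[
\|(1-K)P_1\|_2^2\le v\int(\phi/s)^{3\vk/2}t^2\,dt\lesssim v\,s^{-3\vk/2}.
\]
So the second term is $O(v\,s^{1/2-3\vk/4})=o(v)$. The second formula in~\eqref{eq:schur} and the
Cauchy--Schwarz inequality now give
\[
\tr\CR(K^{-1},P)=\|(K_{\Pp})^{-1/2}\Pp KP\|_2^2\ge\frac{|\tr V^*KP|^2}{\|K^{1/2}V\|_2^2}
\gtrsim\frac vs\asymp8^{-n}\al_n^3 .
\]
By~\eqref{eq:SR}, $\al_n^{-2}S_\vk\gtrsim8^{-n}\al_n^{1-3\vk/2}$, which tends to infinity.
\end{proof}

\section{The sign of the coefficient}\label{sec:sign}

\subsection{General cutoffs}
Write the numerator in the definition of $U$ by means of the Green function of $-d^2/d\la^2$. Since
$\int_0^1\frac{\min(\theta,\sigma)-\theta\sigma}{\theta(1-\theta)}\,d\theta=\eta_1(\sigma)$, we get
\begin{equation}\label{eq:UV}
U(x,y;f)=-\int f''(\la)\,V(x,y;\la)\,d\la,\qquad
V(x,y;\la)=|x-y|\;\eta_1\Big(\frac{\la-x}{y-x}\Big)\ge0 .
\end{equation}
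Consequently, whenever $\vk\le2$ or $\phi\in\X$,
\begin{equation}\label{eq:Theta}
\GM_\vk^{(\eps)}=-\int_0^1\eta_\vk''\,\Theta_{\eps m}\,d\la,\qquad
\Theta_\mu(\la)=\iint w_\mu(t,u)\,V\big(\phi(t),\phi(u);\la\big)\,dt\,du .
\end{equation}

\begin{prop}\label{prop:coef}
We have $\GM_\vk\asymp N_\vk(\phi)$ for $\vk<2$. If $\phi$ is $\vk$-admissible, with any $\vk>0$,
then~\eqref{eq:M} converges absolutely and $\GM_\vk^{(\eps)}\to\GM_\vk$ as $\eps\searrow0$.
Moreover, the assertions of Theorem~\ref{thm:sharp}(b) hold.
\end{prop}

\begin{proof}
Let $\vk<2$ and $0\le x<y$. Since $\theta y\le x+\theta(y-x)\le y$ for $\theta\in[0,1]$, and
$\theta^{\vk-2}\eta_1(\theta)$ is integrable, we have
\[
\int\la^{\vk-2}V(x,y;\la)\,d\la\asymp(y-x)^2y^{\vk-2}\asymp(y^{\vk/2}-x^{\vk/2})^2 .
\]
By~\eqref{eq:etacomp} and Lemma~\ref{lem:kernel}, $\GM_\vk\asymp N_\vk(\phi)$. For $\vk\ge2$ we have
$|U(x,y;\eta_\vk)|\lesssim(x-y)^2$. So for admissible $\phi$ the integral~\eqref{eq:M} converges
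absolutely, and the limit as $\eps\searrow0$ follows from $w_\mu\nearrow w_0$.

If $\vk\le2$, then $U(x,y;\eta_\vk)>0$ for $x\ne y$. The pairs with $t>\mu$, $\phi(t)>0$ and
$u<-\mu$ make a positive contribution to~\eqref{eq:M}, unless $\phi=0$ almost everywhere on
$(\mu,\infty)$. That exception means $\Pi^{(\eps)}=0$, and it cannot occur for $\mu=0$.

Let $\vk>2$ and $0<\delta<\la_0$, with $\la_0$ as in~\eqref{eq:la0}. Take a smooth non-increasing
function $\psi$ on $(0,\infty)$, equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$.
By~\eqref{eq:UV}, the cutoff $\delta\psi$ has a negative coefficient. The cutoffs
$\delta\psi+(1-\delta)\psi(R\,\cdot)$ equal $1$ near the origin. As $R\to\infty$ they tend to
$\delta\psi$ pointwise and in norm, because $\|\psi(R\,\cdot)\|_\X=\|\psi\|_\X/R$. By generalized
dominated convergence their coefficients converge too, and so are negative for large $R$.
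\end{proof}

\subsection{The exponential cutoff}
In this subsection $\phi(t)=e^{-t}$. We write
\[
\la=e^{-\tau},\qquad\Theta_0(\la)=\la\,\tau^3\,r(\tau).
\]

\begin{lem}\label{lem:mono}
The function $r(\tau)$ is non-increasing, and $\tau r(\tau)$ is non-decreasing.
\end{lem}

\begin{proof}
For $a>0$ and $0<b\le\infty$ let $A=e^a-1$, $B=1-e^{-b}$ and
\[
v(a,b)=V(e^{-b},e^a;1)=A\log(1+B/A)+B\log(1+A/B).
\]
The kernel $w_0$ is homogeneous of degree zero. Hence, with $a=1-t$,
\begin{equation}\label{eq:r}
r(\tau)=2\int_0^1\bigg(\int_0^\infty w_0(t,1+b)\,\frac{v(\tau a,\tau b)}\tau\,db
+\frac t{4\pi^3}\,\frac{v(\tau a,\infty)}\tau\bigg)dt .
\end{equation}
As $v$ increases in both variables, $\tau r(\tau)$ is non-decreasing. Next,
$\partial_\tau[v(\tau a,\tau b)/\tau]=\tau^{-2}D(\tau a,\tau b)$, where $D=av_a+bv_b-v$. We need
two facts about $D$.

\emph{Step 1: $\int_0^\infty D(a,b)(a+b)^{-2}db<0$.} This integral is $a\,j'(a)$, where
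\[
j(a)=\int_0^\infty\frac{v(a,b)}{(a+b)^2}\,db=\int_0^\infty\frac{v_b(a,b)}{a+b}\,db .
\]
We have
\[
v_b=e^{-b}\log\frac{e^{a+b}-1}{e^b-1}=e^{-b}\Big(a+\sum_{n\ge1}\frac{1-e^{-na}}n\,e^{-nb}\Big).
\]
Let $\mathsf h(x)=\sum_{n\ge1}(\frac1n-\frac1{n+x})$, an increasing function. Inserting
$(a+b)^{-1}=\int_0^\infty e^{-(a+b)x}dx$, we obtain
\[
j(a)=\int_0^\infty e^{-ax}\Big(\frac a{x+1}+\sum_{n\ge1}\frac{1-e^{-na}}{n(n+x+1)}\Big)dx
=1+\int_0^\infty e^{-ax}\,\frac{\mathsf h(x)-\mathsf h(\lfloor x\rfloor)}{x+1}\,dx .
\]
Here we integrated the first term by parts, and shifted $x$ by $n$ in the terms containing
$e^{-na}$. Thus $j'<0$.

\emph{Step 2: for each $a$ there is a finite $b_*\ge0$ with $D\ge0$ for $b<b_*$ and $D\le0$ for
$b>b_*$.} Let $k(z)=(1-e^{-z})^{-1}$ and $f(z)=zk(z)$. Then $v_b=e^{-b}\int_b^{a+b}k\,dz$ and
$D_b=(a\partial_a+b\partial_b)v_b$. Since $k'<0$,
\[
e^bD_b=\int_b^{a+b}(f'-bk)\,dz,\qquad
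\partial_b(e^bD_b)=\int_b^{a+b}(f''-bk'-k)\,dz\le\int_b^{a+b}(f''-f')\,dz .
\]
The expansion $f(z)=1+\frac z2+\sum_{n\ge1}\frac{2z^2}{z^2+4\pi^2n^2}$ shows that $f'\ge\frac12$ and
$f''\le\frac16$. So $D_b$ changes sign at most once, from positive to negative. Since $D(a,0+)=0$,
the same is true of $D$. By Step 1, $b_*$ is finite. In particular, $D(a,\infty)\le0$.

\emph{Step 3.} By~\eqref{eq:w0}, with $y=2t/(a+b)$,
\[
(a+b)^2\,w_0(t,1+b)=\frac{t^2}{8\pi^3}\Big(1+2\,\frac{y-\log(1+y)}{y^2}\Big).
\]
This is a positive, bounded and increasing function of $b$. By Step 2, replacing it by its value at
the point where $D(\tau a,\tau b)$ changes sign can only increase
$\int w_0(t,1+b)D(\tau a,\tau b)\,db$. By Step 1, this integral is therefore negative. So for each
$t$ the bracket in~\eqref{eq:r} is non-increasing in $\tau$.
\end{proof}

\begin{prop}\label{prop:exp}
For $\phi(t)=e^{-t}$ and $\vk>2$ we have $\GM_\vk>0$.
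\end{prop}

\begin{proof}
Let $f=\frac{\vk-1}\vk\,\eta_\vk$, $q=-f''$ and $l=\log2$. We must show that
$\int_0^1q\,\Theta_0\,d\la>0$. By~\eqref{eq:eta2}, for $\la\ge\frac12$,
\[
q(\la)\ge-\Big(\frac{\la^{\vk-1}-(1-\la)^{\vk-1}}{\la^\vk+(1-\la)^\vk}\Big)^2\ge-\la^{-2}.
\]
Put $I_-=\int_0^{1/2}q\la\tau^3\,d\la$ and $I_+=\int_{1/2}^1q\la\tau^3\,d\la$. We make three
estimates.

First, by~\eqref{eq:la0} and the monotonicity of $r$,
\[
\int_0^{1/2}q\,\Theta_0\,d\la\ge r(-\log\la_0)\,I_-\ge r(l)\min(I_-,0).
\]
Second, $\Theta_0=\la\tau^2\cdot\tau r(\tau)$ decreases in $\la$ on $[\frac12,1)$, and
$\int_{1/2}^1q\,d\la=1$. So~\eqref{eq:la0} gives
$\int_{1/2}^1q\,\Theta_0\,d\la\ge\Theta_0(1-\la_0)>0$. This finishes the proof if $I_-\ge0$.

Third, for $\tau<l$, Lemma~\ref{lem:mono} gives $0\le r(\tau)-r(l)\le r(l)(l/\tau-1)$. Hence
\[
\int_{1/2}^1q\,\Theta_0\,d\la\ge r(l)\Big(I_+-\int_0^l\tau^2(l-\tau)\,d\tau\Big)
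=r(l)\Big(I_+-\frac{l^4}{12}\Big).
\]
It is therefore enough to prove that $I_-+I_+>l^4/12=0.0192\ldots$

Two integrations by parts give $I_-+I_+=\int_0^\infty f(e^{-\tau})\,3\tau(\tau-2)\,d\tau$. Write
\[
f(\la)=-\log\max(\la,1-\la)-\vk^{-1}\log(1+y^\vk),\qquad y=\frac{\min(\la,1-\la)}{\max(\la,1-\la)}.
\]
With $\Li_k(x)=\sum_{n\ge1}x^nn^{-k}$, the first term contributes
\[
\tfrac34l^4-2l^3+(3l^2-6l)\Li_2(\tfrac12)+(6l-6)\Li_3(\tfrac12)+6\Li_4(\tfrac12)=0.0406\ldots
\]
The second term contributes $\vk^{-1}\int_0^\infty\log(1+y^\vk)\,3\tau(2-\tau)\,d\tau$, and we show
that this is positive. For $\tau\ge l$ we have $y=(e^\tau-1)^{-1}$. Let $c=(e^2-1)^{-\vk}<0.025$.
The integrand is non-negative on $[0,l]$. On $[l,2]$ we have $y^\vk\ge c$, so the integral over this
interval is at least $(4-3l^2+l^3)\log(1+c)>2.8\,c$. For $\tau=2+x$ with $x\ge0$ we have
$y^\vk\le ce^{-2x}$. So the integral over $[2,\infty)$ is at least
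$-c\int_0^\infty3x(x+2)e^{-2x}dx=-2.25\,c$.
\end{proof}

\section{Proof of the main theorems}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:main}}
The statements about the coefficients are contained in Proposition~\ref{prop:coef}. If $\vk<2$ and
either $N_\vk(\phi)$ or $\Per(\La)$ is infinite, then both sides of~\eqref{eq:law} are infinite, by
Theorem~\ref{thm:lower} and Proposition~\ref{prop:coef}.

We may thus assume that $\phi$ is $\vk$-admissible and $\Per(\La)<\infty$. We let $\al\to\infty$ and
$\mu\to\mu_0$, which covers both~\eqref{eq:law} and~\eqref{eq:laweps}. Differentiation in $y$ shows
that $U(x,y;\log)=\frac12\log^2(y/x)$. For $s>0$, apply Theorem~\ref{thm:szego} to
$g=\log(1+\phi/s)\in\X$. By~\eqref{eq:shift} and~\eqref{eq:UV}, its conclusion reads
\[
\al^{-2}\int_0^1\frac{\Xi_{\al\La}(\la)}{(\la+s)^2}\,d\la\longrightarrow
\Per(\La)\int_0^1\frac{\Theta_{\mu_0}(\la)}{(\la+s)^2}\,d\la .
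\]
The functions $(\la+s)^{-2}$ span a dense subspace of $C[0,1]$, since a measure that annihilates
them has vanishing moments. The measures $\al^{-2}\Xi_{\al\La}\,d\la$ are positive, and their masses
are bounded by~\eqref{eq:HS}. Therefore
\begin{equation}\label{eq:weak}
\al^{-2}\,\Xi_{\al\La}(\la)\,d\la\longrightarrow\Per(\La)\,\Theta_{\mu_0}(\la)\,d\la
\qquad\text{weakly on }[0,1].
\end{equation}
By Lemma~\ref{lem:shift} and~\eqref{eq:Theta}, it remains to show that~\eqref{eq:weak} may be tested
with $-\eta_\vk''$. For $\vk\ge2$ this function is continuous on $[0,1]$, and we are done.

Let $\vk<2$. Since $\la^{\vk-2}\lesssim\int_0^\la s^{\vk-1}(\la+s)^{-2}ds$, we have
\[
\int_0^\delta\la^{\vk-2}\,\Xi_{\al\La}(\la)\,d\la\lesssim
\int_0^\delta s^{\vk-1}\CL(s+\phi,\al\La)\,ds .
\]
The same bound holds near $\la=1$, with $1-\phi$ in place of $\phi$. By~\eqref{eq:etacomp} and
Theorem~\ref{thm:tails}, the contribution of $[0,\delta]\cup[1-\delta,1]$ to
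$\al^{-2}\int|\eta_\vk''|\,\Xi_{\al\La}\,d\la$ has an upper limit which tends to zero with
$\delta$. Away from the endpoints, $\eta_\vk''$ is continuous and~\eqref{eq:weak} applies. This
proves~\eqref{eq:law} and~\eqref{eq:laweps}.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
For (a), take the set $\La$ of Proposition~\ref{prop:dust}, with $L=1$ and $\eps=1/\al_n$. If
$\phi$ is $\vk$-admissible, that proposition applies, and otherwise Theorem~\ref{thm:lower} does.
Part (b) is contained in Proposition~\ref{prop:coef}. The cutoff $e^{-t}$ is $\vk$-admissible for
every $\vk$, so (c) follows from Propositions~\ref{prop:coef} and~\ref{prop:exp}.\qed

\end{document}
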